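\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{Global rigidity of weakly outermost MOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galloway proved that, under the dominant energy condition, a weakly
outermost marginally outer trapped surface (MOTS) which admits no metric of
positive scalar curvature has an outer collar foliated by Ricci flat MOTSs.
We show that if the region outside the MOTS is complete, then the foliation
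fills the whole region, which is a slice of a pp-wave. This holds in every
dimension, with no bounds on the data and no further topological hypothesis,
and it has a converse. As an application, we remove the dimension
restriction from the rigidity theorem of Eichmair, Galloway and Mendes, and
extend it to complete data with nonnegative mean curvature outside a compact
set.
\end{abstract}

\section{Introduction}

In this note the local rigidity theorem for marginally outer trapped surfaces
in \cite{G18} is strengthened to a global classification. We first fix
terminology and review what is known.

An initial data set $(V,h,K)$ is a Riemannian manifold $(V,h)$ of dimension
$n\ge3$ with a symmetric $2$-tensor $K$. All data are smooth. We write $D$
for the Levi-Civita connection of $h$, $\tau=\tr_hK$ for the mean curvature
of the data, and
\[
\mu=\tfrac12\big(R_h+\tau^2-|K|^2\big),\qquad J=\dv_hK-d\tau
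\]
for the energy and momentum densities. The dominant energy condition (DEC)
is the inequality $\mu\ge|J|$. Consider a hypersurface $\Si$ with unit normal
$\nu$, second fundamental form $A=D\nu$ and mean curvature $H=\tr A$. Its
null second fundamental form and null expansion are
\[
\chi=A+K|_{T\Si},\qquad \theta=\tr\chi=H+\tr_\Si K .
\]
A closed hypersurface is {\it outer trapped} if $\theta<0$, and is a
{\it marginally outer trapped surface} (MOTS) if $\theta=0$.

Only the region outside $\Si$ will matter. We call $(V,h,K)$ an
{\it exterior} of $\Si$ if $V$ is connected and has compact boundary
$\p V=\Si\sqcup S$, where $\Si$ is connected and $S$ may be empty or
disconnected. The normal $\nu$ points into $V$ along $\Si$ and out of $V$
along $S$. The exterior is {\it complete} if it is complete as a metric
space; compact exteriors are included. An {\it enclosing surface} is a
nonempty closed hypersurface $\Si'\subset\Int V$, not necessarily connected,
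such that $\Si\cup\Si'$ bounds a compact domain. Its normal points out of
that domain. We say that $\Si$ is {\it weakly outermost} if no enclosing
surface is outer trapped. Enclosing surfaces are homologous to $\Si$, so this
is implied by the condition of the same name in \cite{G18,EGM}.

Galloway and Schoen \cite{GS} extended Hawking's theorem on black hole
topology to higher dimensions: under the DEC a stable MOTS admits a metric of
positive scalar curvature, except in a borderline case. Galloway analyzed
that case in \cite{G08} with the help of an ambient spacetime, and then in
\cite{G18} using only the initial data.

\begin{thm}[\cite{G18}]\label{local}
Let $(V,h,K)$ be an exterior of $\Si$ satisfying the DEC. If $\Si$ is a
weakly outermost MOTS which admits no metric of positive scalar curvature,
then some collar $[0,\e)\times\Si$ of $\Si$ is foliated by Ricci flat
hypersurfaces with $\chi=0$.
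\end{thm}

The theorem gives no information beyond the collar. Eichmair, Galloway and
Mendes obtained a global statement for compact exteriors of toroidal type.

\begin{thm}[\cite{EGM}]\label{egm}
Let $(V,h,K)$ be a compact oriented exterior of $\Si$ satisfying the DEC,
with $3\le n\le7$, $\theta\le0$ on $\Si$ and $\theta\ge0$ on
$S\ne\emptyset$. Suppose that some map $V\to\Si$ restricts on $\Si$ to a map
homotopic to the identity, and that some $n-1$ classes in
$H^1(\Si;\mathbb Z)$ have nonzero cup product. Then
$V\approx[0,T]\times\Si$ is foliated by flat tori with $\chi=0$.
\end{thm}

Gl\"ockle proved an analogue in all dimensions for compact spin exteriors
with $\hat A(\Si)\ne0$ \cite{Gl1}, and showed that data foliated in this way
carry a parallel null vector field \cite{Gl2}. For complete noncompact
exteriors, Galloway and Jang \cite{GJ} obtained a global version of
Theorem~\ref{local} in the Riemannian cases $K=0$ and $K=-h$; see also
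\cite{EGM} for splitting results under a convexity assumption on $K$.
Recently Chow \cite{Chow} proved that $\mu=|J|$ on a complete spin exterior
satisfying the DEC, with $S=\emptyset$, if $\Si$ carries a nonzero harmonic
spinor and $H\le-|\tr_\Si K|$. He also embeds such data in a null dust
spacetime.

Each of these results restricts the dimension, the topology or the tensor
$K$. Our main result, Theorem~\ref{main}, shows that no such restriction is
needed. If $V$ in Theorem~\ref{local} is complete, with $\theta\ge0$ on $S$
when $S$ is present, then the foliation extends over all of $V$ and the data
have an explicit form. Conversely, $\Si$ is a weakly outermost MOTS for all
data of that form. It follows, for instance, that a weakly outermost MOTS
in such an exterior admits positive scalar curvature as soon as the DEC is
strict at one point, however far from $\Si$.

The main difficulty is that the leaves might stretch out to infinity while
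accumulating in a bounded region. The area estimate in \cite{EGM} uses the
volume of $V$ and a global bound on $K$, and neither is available here.
Instead we use that the $(n-1)$st root of the area is concave in a natural
parameter, which stays bounded if the leaves accumulate. Since the leaves are
Ricci flat, the resulting area bound is also a diameter bound.

Our second result, Theorem~\ref{bands}, replaces the weakly outermost
condition by a topological one. It contains Theorem~\ref{egm}, holds for all
$n\ge3$, and allows $V$ to be noncompact if $\tau\ge0$ outside a compact set.
Its proof uses Theorem~\ref{main} and a width inequality from a recent
preprint of Bi and Zhu \cite{BZ}. Theorem~\ref{main} does not depend on that
inequality. Section~2 contains the lemmas for Theorem~\ref{main}, and both
theorems are stated and proved in Section~3.

\section{Preliminaries}

Throughout, $(V,h,K)$ is an exterior of $\Si$. We extend the data smoothly a
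little beyond $\p V$; no energy condition is used on the extension. The
symbols $\nabla$, $\Delta$, $\dv$ and $\tr$ refer to the induced metric
$\gamma$ of a hypersurface, and vectors are identified with one-forms.

If a hypersurface moves with velocity $\phi\nu$, then (see
\cite{AMS,AEM,G18})
\begin{equation}\label{var}
\p_t\theta=L\phi:=-\Delta\phi+2\langle X,\nabla\phi\rangle
+\big(\tfrac12R_\gamma-P+\tau\theta+\dv X-|X|^2\big)\phi ,
\end{equation}
where $X$ is the tangential part of $K(\nu,\cdot)$ and
\[
P=\mu+J(\nu)+\tfrac12|\chi|^2+\tfrac12\theta^2 .
\]
The DEC gives $P\ge0$. When $\phi>0$ we put $Y=X-\nabla\log\phi$, and
\eqref{var} becomes
\begin{equation}\label{varY}
\phi^{-1}\p_t\theta-\tau\theta=\tfrac12R_\gamma+\dv Y-|Y|^2-P .
\end{equation}

The first lemma is Galloway's local argument, arranged so that it applies to
immersed MOTSs which are not known to be weakly outermost.

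\begin{lem}\label{fol}
Assume the DEC. Let $\Gamma$ be either $\Si$ or a closed connected two-sided
hypersurface immersed in $\Int V$. Suppose that $\Gamma$ is a MOTS, that it
admits no metric of positive scalar curvature, and that $L\psi\ge0$ for some
$\psi>0$. Then $\Gamma$ extends in the direction $\nu$ to an immersion
$\Psi:[0,\e]\times\Gamma\to V$, with $\Psi^*h=\phi^2ds^2+\gamma_s$, whose
slices have constant null expansion $\theta(s)\le0$. If $\theta(s)=0$ for all
$s$, then the slices are Ricci flat and satisfy
\[
\chi=0,\qquad X=\nabla\log\phi,\qquad \mu+J(\nu)=0 .
\]
\end{lem}

\begin{proof}
By \cite[Lemmas 2.1 and 2.2]{G18}, a metric $\gamma$ on $\Gamma$ with
$\frac12R_\gamma+\dv Y-|Y|^2\ge0$ for some vector field $Y$ is Ricci flat.
Integration then gives $Y=0$. Hence, whenever the right side of \eqref{varY}
is nonnegative on a copy of $\Gamma$, we have $\Ric_\gamma=0$, $Y=0$ and
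$P=0$ there, and both sides vanish.

In particular $L\psi=0$, so the principal eigenvalue of $L$ is zero. Now
\cite[Lemma 2.3]{G18}, applied to the data pulled back to the normal bundle of
$\Gamma$, gives $\Psi$ with $\theta$ constant on each slice. By the first
paragraph, $\theta'-\tau\phi\theta$ cannot be positive on a whole slice. Thus
$\theta'\le C|\theta|$, and $\theta(0)=0$ gives $\theta\le0$. The last
assertion also follows from the first paragraph.
\end{proof}

Next consider data on $I\times\Si$, where $I$ is an interval, with
$h=\phi^2dt^2+\gamma_t$. We write $\Si_t=\{t\}\times\Si$,
$\nu=\phi^{-1}\p_t$ and $B=\frac12\p_t\gamma_t=\phi A$.

\begin{lem}\label{ident}
Suppose that $\chi=0$ and $X=\nabla\log\phi$ on every slice, and put
$b=\phi K(\nu,\nu)-\p_t\log\phi$. Then
\begin{align}
D^2t+|Dt|\,K&=b\,dt^2,\label{hess}\\
\phi\,J|_{T\Si_t}&=-\dv B+\nabla\tr B-\nabla b,\label{Jtan}\\
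\phi^2J(\nu)&=\tfrac12\Delta\phi^2+\p_t\tr B+|B|^2+b\tr B.\label{Jnor}
\end{align}
\end{lem}

\begin{proof}
Since $Dt=\phi^{-1}\nu$, the tangential part of $D^2t$ is $\phi^{-1}A$, and
$D^2t(\nu,\cdot)=d(\phi^{-1})$. This gives \eqref{hess}. Put
$\kappa=K(\nu,\nu)$ and extend $A$ by zero in the normal direction. Then
\[
K=-A+X\otimes\nu+\nu\otimes X+\kappa\,\nu\otimes\nu,\qquad
\tau=\kappa-H,\qquad D_\nu\nu=-X,
\]
and
\begin{align*}
\dv_hA&=\dv A+A(X)-|A|^2\nu,\\
\dv_h(X\otimes\nu+\nu\otimes X)&=(\dv X+|X|^2)\nu+A(X)+HX+D_\nu X,\\
\dv_h(\kappa\,\nu\otimes\nu)&=(\nu(\kappa)+\kappa H)\nu-\kappa X,\\
D_\nu X&=\phi^{-1}\nabla(\p_t\log\phi)-A(X)+|X|^2\nu .
\end{align*}
Therefore
\begin{align*}
J|_{T\Si_t}&=-\dv A-A(X)+\nabla H+HX-\nabla\kappa-\kappa X
+\phi^{-1}\nabla(\p_t\log\phi),\\
J(\nu)&=|A|^2+\dv X+2|X|^2+\nu(H)+\kappa H .
\end{align*}
Substituting $A=\phi^{-1}B$ and $X=\nabla\log\phi$ gives \eqref{Jtan} and
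\eqref{Jnor}.
\end{proof}

We call data on $I\times\Si$ with $h=\phi^2dt^2+\gamma_t$ a
{\it rigid collar} if every $\gamma_t$ is Ricci flat and
\begin{equation}\label{rigid}
D^2t=-|Dt|\,K .
\end{equation}
Equation \eqref{rigid} is equivalent to
\begin{equation}\label{lapse}
\chi=0,\qquad d\log\phi=K(\nu,\cdot).
\end{equation}
On a rigid collar \eqref{varY} gives $\mu+J(\nu)=0$. The DEC therefore holds
exactly when $J|_{T\Si_t}=0$ and $J(\nu)\le0$. By Lemma~\ref{ident} with
$b=0$, this means
\begin{equation}\label{dec}
\dv B=\nabla\tr B,\qquad \tfrac12\Delta\phi^2+\p_t\tr B+|B|^2\le0 .
\end{equation}

Part (i) of the next lemma is due to Gl\"ockle \cite{Gl2}. Part (ii)
corresponds to the equation for the scale factor of a pp-wave found by
Ammann, Gl\"ockle and Kr\"oncke \cite{AGK}. We include short proofs.

\begin{lem}\label{concave}
{\rm(i)} If $\theta\equiv0$ in Lemma~\ref{fol}, then $\Psi$ becomes a rigid
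collar after a change of parameter $t=t(s)$. The values $t(0)$ and $t'(0)>0$
may be prescribed.

{\rm(ii)} On a rigid collar satisfying the DEC, $|\Si_t|^{1/(n-1)}$ is a
concave function of $t$, where $|\Si_t|$ denotes area.
\end{lem}

\begin{proof}
(i) The DEC and $\mu+J(\nu)=0$ force $J$ to vanish on vectors tangent to the
slices. Take the divergence of \eqref{Jtan}. As the slices are Ricci flat, the
variation formula for scalar curvature gives
\[
-\Delta b=\dv\dv B-\Delta\tr B=\tfrac12\p_sR_{\gamma_s}=0 .
\]
Thus $b=b(s)$. By \eqref{hess}, every increasing solution of $t''+bt'=0$
satisfies \eqref{rigid}.

(ii) Let $a(t)=|\Si_t|$. Then $a'=\int\tr B$, and by \eqref{dec},
\[
a''=\int\big(\p_t\tr B+(\tr B)^2\big)\le\int\big((\tr B)^2-|B|^2\big).
\]
Fix $t$, put $\beta=a'/a$, and solve $\Delta f=\tr B-\beta$ on $\Si_t$. Ricci
flatness gives $\dv\nabla^2f=\nabla\Delta f$ and
$\int|\nabla^2f|^2=\int(\Delta f)^2$. So $B-\nabla^2f$ has trace $\beta$ and is
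divergence free, hence $L^2$-orthogonal to $\nabla^2f$. It follows that
\[
\int|B|^2\ge\frac{\beta^2a}{n-1}+\int(\Delta f)^2,\qquad
\int(\tr B)^2=\beta^2a+\int(\Delta f)^2 .
\]
Thus $a''\le\frac{n-2}{n-1}(a')^2/a$, which is the assertion.
\end{proof}

The next two lemmas produce outer trapped surfaces. The first is a variant of
\cite[Lemma 5.2]{AM}.

\begin{lem}\label{push}
Let $\Gamma$ be a closed connected two-sided immersed hypersurface with
$\theta\le0$, and let $E\subset\Gamma$ be open and nonempty. There is a
function $\psi>0$ such that, for all small $\e>0$, the normal graph of
$\e\psi$ has $\theta<0$ over $\Gamma\setminus E$.
\end{lem}

\begin{proof}
Move the critical points of a Morse function $\rho$ into $E$ by a
diffeomorphism, and let $\psi=e^{\Lambda\rho}$. For large $\Lambda$ we have
$L\psi=(-\Lambda^2|\nabla\rho|^2+O(\Lambda))\psi<0$ on the compact set
$\Gamma\setminus E$. Now use \eqref{var}.
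\end{proof}

The second lemma will prevent a limit of leaves from touching itself. In
\cite{EGM} this is done by inserting a neck, following \cite{AM}. We instead
let the sheets overlap and smooth their union, in the spirit of Kriele and
Hayward \cite{KH}.

\begin{lem}\label{smooth}
Let $W$ be a compact $n$-manifold with $\p W=\Si\sqcup\Gamma$, where $\Gamma$
is connected. Let $F:W\to V$ be an immersion which is the identity on $\Si$
and maps $W\setminus\Si$ into $\Int V$. Give $\Gamma$ the normal pointing out
of $W$, and suppose that either
\begin{enumerate}
\item[{\rm(a)}] $\theta<0$ on $\Gamma$, or
\item[{\rm(b)}] $\theta=0$ on $\Gamma$, and $F(\Gamma)$ meets
$F(W\setminus\Gamma)$.
\end{enumerate}
Then $\Si$ is not weakly outermost.
\end{lem}

\begin{proof}
The set $\mathcal O=F(W\setminus\Gamma)$ is open in $V$. Attach a thin open
collar to $W$ along $\Gamma$, extend $F$ over it as an immersion into
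$\Int V$, and pull back the data. In this collar there is a graph $\Gamma'$
over $\Gamma$, disjoint from $W$, such that
\begin{equation}\label{either}
\text{every $x\in\Gamma'$ satisfies $\theta(x)<0$ or $F(x)\in\mathcal O$.}
\end{equation}
In case (a) take a nearby parallel hypersurface. In case (b) apply
Lemma~\ref{push} with $F(\overline E)\subset\mathcal O$. Condition
\eqref{either} survives $C^2$-small perturbations of $\Gamma'$, and immersions
with normal crossings are dense \cite[Chapter III, \S3]{GG}. So we may also
assume that distinct sheets of $F(\Gamma')$ are nowhere tangent.

Let $d$ be the signed distance from $\Gamma'$, negative on the side of $W$.
Choose a smooth nonincreasing $\eta:\R\to[0,\infty)$ which is constant on
$(-\infty,-1]$, equals $e^{1/s}$ for $s\in[-\frac14,0)$, and vanishes on
$[0,\infty)$. Note that $\eta''\ge-\eta'>0$ on $[-\frac14,0)$. For small
$\delta>0$ define
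\[
G(p)=\sum_{F(x)=p}\eta\big(d(x)/\delta\big),\qquad p\in V .
\]
Since $F$ is a local diffeomorphism and $\eta(d/\delta)$ has compact support,
$G$ is smooth and has compact support disjoint from $S$. Also $G\ge e^{-4}$ on
$F(W)$. Pick a regular value $c\in(0,e^{-4})$ and let $\Si'=\{G=c\}$. The
compact domain $\{G\ge c\}$ has boundary $\Si\cup\Si'$. If $\Si'$ is empty,
then $V$ is compact with $\p V=\Si$. In that case a small geodesic sphere,
with normal pointing to its center, is an outer trapped enclosing surface.
Otherwise $\Si'$ is an enclosing surface, and we show that it is outer trapped
when $\delta$ is small.

Let $p\in\Si'$, and let $x_1,\dots,x_k$ be the preimages which contribute to
$G(p)$. Then $p\notin\mathcal O$ and $-\delta/4<d(x_i)<0$. Let $d_i$ be the
function near $p$ induced by $d$ near $x_i$. With $\nu=-DG/|DG|$, put
\[
\nu_i=Dd_i,\qquad c_i=\langle\nu_i,\nu\rangle,\qquad
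w_i=-\delta^{-1}\eta'(d_i/\delta)>0 .
\]
Then $|DG|=\sum w_ic_i>0$ and
$D^2G\ge\sum w_i(\delta^{-1}\nu_i\otimes\nu_i-D^2d_i)$. Since
$|DG|H=-\tr_{\Si'}D^2G$, we obtain at $p$
\begin{equation}\label{sum}
|DG|\,\theta\le\sum_iw_i\Big(E_i-\frac{1-c_i^2}{\delta}\Big),\qquad
E_i=\tr_{\Si'}\big(D^2d_i+c_iK\big).
\end{equation}
Here $|E_i|\le C$, with $C$ independent of $\delta$ and $p$. Moreover, there is
$\alpha\in(0,\frac12)$ such that, for all small $\delta$ and all $p\in\Si'$,
\begin{enumerate}
\item[(1)] $c_i\ge1-\alpha$ implies $E_i<0$;
\item[(2)] there are no $i,j$ with $c_i\ge1-\alpha$ and $c_j\le\alpha-1$.
\end{enumerate}
Indeed, otherwise let $\alpha,\delta\to0$ and pass to a convergent subsequence.
Failure of (1) gives $x\in\Gamma'$ with $F(x)\notin\mathcal O$ and
$\theta(x)\ge0$, contrary to \eqref{either}. Failure of (2) gives two sheets of
$F(\Gamma')$ through one point with opposite normals.

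Take $\delta<\alpha/(3C)$, and note that $1-c_i^2\ge\alpha$ if
$|c_i|\le1-\alpha$. If the set $I_-=\{j:c_j\le\alpha-1\}$ is empty, every term
in \eqref{sum} is negative. If not, (2) shows that $|c_i|<1-\alpha$ for all $i$
in the complementary set $I_0$. From $\sum w_ic_i>0$ we get
$\sum_{I_-}w_j<2\sum_{I_0}w_i$. The sum in \eqref{sum} is then at most
$(3C-\alpha/\delta)\sum_{I_0}w_i<0$.
\end{proof}

Finally we record the width inequality needed for Theorem~\ref{bands}. A closed
oriented $m$-manifold is {\it enlargeable} if, for every $\e>0$, some Riemannian
cover of it has an $\e$-Lipschitz map of nonzero degree to the unit $m$-sphere
which is constant outside a compact set (cf.\ \cite{GL}; no spin condition is
imposed). Tori are enlargeable, and so is the product of an enlargeable manifold
with a circle. Inequalities of the following kind originate with Gromov
\cite{Gr}. This one is \cite[Theorem B]{BZ} with one interval factor and
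constant weight.

\begin{thm}[\cite{BZ}]\label{width}
Let $W$ be a compact oriented Riemannian $(m+1)$-manifold with
$\p W=\p_-W\sqcup\p_+W$ and scalar curvature at least $\sigma>0$. Suppose that
some continuous map from $W$ to a closed enlargeable $m$-manifold has nonzero
degree on $\p_-W$. Then $\sigma\dist(\p_-W,\p_+W)^2\le C(m)$.
\end{thm}

\section{Main results}

We can now prove the global form of Theorem~\ref{local}.

\begin{thm}\label{main}
Let $(V^n,h,K)$, $n\ge3$, be a complete exterior of $\Si$ satisfying the DEC,
with $\theta\ge0$ on $S$ if $S\neq\emptyset$. Suppose that $\Si$ is a weakly
outermost MOTS which admits no metric of positive scalar curvature. Then
$V\approx I\times\Si$, with $\Si=\Si_0$, where $I=[0,T)$, $0<T\le\infty$, if
$S=\emptyset$, and $I=[0,T]$ otherwise. In this product,
\begin{equation}\label{form}
h=\phi^2dt^2+\gamma_t,\qquad K=-\phi\,D^2t,\qquad \Ric_{\gamma_t}=0,
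\end{equation}
and $\phi$ and $B=\frac12\p_t\gamma_t$ satisfy \eqref{dec}. In particular,
every $\Si_t$ has $\chi=0$, and $J=-\mu\nu$ on all of $V$.

Conversely, data on $I\times\Si$ obeying \eqref{form} and \eqref{dec} satisfy
the DEC and have $\Si_0$ as a weakly outermost MOTS.
\end{thm}

The data \eqref{form} are induced on the slice $\{v=0\}$ of the pp-wave
\[
\big(\R\times V,\ 2\,dt\,dv+\phi^2dt^2+\gamma_t\big),
\]
as in \cite{Gl2,AGK}. Indeed, the null Killing field $\p_v$ is the spacetime
gradient of $t$, so it is parallel. Along the slice it equals $\phi^{-1}u+Dt$,
where $u$ is the future unit normal. Differentiating this shows that the second
fundamental form is $-\phi D^2t$.

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Step 1: the maximal collar.}
Let $\psi>0$ be the principal eigenfunction of $L$ on $\Si$ \cite{AMS}. Its
eigenvalue is nonnegative, since otherwise the graph of $\e\psi$ would be outer
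trapped. So Lemma~\ref{fol} applies to $\Si$. For small $s>0$ its slices are
enclosing surfaces, and hence $\theta(s)=0$. By Lemma~\ref{concave}(i), $\Si$
has an embedded rigid collar. We normalize such collars by requiring $t=0$ on
$\Si$ and $\phi=1$ at a fixed point of $\Si$.

If $\Phi$ parametrizes a rigid collar, then by \eqref{rigid} the curves
$t\mapsto\Phi(t,x)$ and the field $\xi=Dt$ along them solve
\begin{equation}\label{ode}
\p_t\Phi=\frac{\xi}{|\xi|^2},\qquad D_{\p_t}\xi=-\frac{K(\xi,\cdot)}{|\xi|}.
\end{equation}
This is a smooth ordinary differential equation on the complement of the zero
section in $TV$. The initial value $\xi=\phi^{-1}\nu$ on $\Si$ is determined by
the normalization, since $\nabla\log\phi=X$. Thus any two normalized collars
agree where both are defined. Let $T$ be the supremum of the parameter lengths
of the embedded ones. They combine to an embedded rigid collar
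\[
\Phi:[0,T)\times\Si\to V ,
\]
whose image $U$ is open and disjoint from $S$. If $U=V$, then $S=\emptyset$ and
$V$ is a rigid collar. Assume from now on that $U\ne V$.

\smallskip
{\it Step 2: the slices stay in a compact set.}
Follow a path from $\Si$ until it first leaves $U$. This gives a smooth path
$c:[0,1]\to V$ with $c(0)\in\Si$, $c([0,1))\subset U$ and $c(1)\notin U$. For
$T'<T$ the set $\Phi([0,T']\times\Si)$ is compact, so it cannot contain
$c([0,1))$. Hence $c$ meets every slice, and we choose a point $q_t$ of $c$ on
each $\Si_t$. By \eqref{lapse},
\begin{equation}\label{grad}
|d\log\phi|\le|K|\quad\text{on }U .
\end{equation}
As $K$ is bounded along $c$, so is $|Dt|=\phi^{-1}$. Therefore $T<\infty$. A
concave function lies below its tangent line at $0$, so
Lemma~\ref{concave}(ii) gives a constant $a_1$ with
\[
|\Si_t|\le a_1\quad\text{for all }t\in[0,T).
\]

Let $\mathcal B_t(y,r)$ denote an intrinsic ball in $\Si_t$. The balls
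$\mathcal B_t(q_t,1)$ lie in the closed $1$-neighborhood of $c$, which is
compact because $V$ is complete. On them $|A|\le|K|$ is bounded independently of
$t$. Each therefore contains a graph over a disk of fixed radius in its tangent
plane at $q_t$, and so $|\mathcal B_t(q_t,1)|\ge a_0>0$, with $a_0$ independent
of $t$.

We now use the volume growth argument of Calabi and Yau (cf.\ \cite{Yau}). Let
$y\in\Si_t$ have intrinsic distance $r>1$ from $q_t$. Since $\Si_t$ is Ricci
flat, the Bishop--Gromov inequality gives
\begin{align*}
a_0&\le|\mathcal B_t(y,r+1)|-|\mathcal B_t(y,r-1)|\\
&\le\Big(1-\Big(\frac{r-1}{r+1}\Big)^{n-1}\Big)\,a_1
\le\frac{2(n-1)}{r+1}\,a_1 .
\end{align*}
So the intrinsic diameters of the slices are uniformly bounded. Hence $U$ is
bounded, $\overline U$ is compact, and $K$ is bounded on $U$. Every point of $U$
is reached from $c(0)$ by following $c$ and then a path of bounded length in a
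slice. By \eqref{grad}, $\log\phi$ is bounded on $U$.

\smallskip
{\it Step 3: the last slice.}
By Step 2 the solutions of \eqref{ode} stay in a compact set of nonzero vectors.
So $\Phi$ and $\xi$ extend smoothly to $[0,T]\times\Si$. Since
$\p_t\gamma_t=-2\phi K|_{T\Si_t}$, we have
$-C\gamma_t\le\p_t\gamma_t\le C\gamma_t$, and $\gamma_T$ is positive definite.
The extension is thus an immersed rigid collar. Write $\Phi_T=\Phi(T,\cdot)$.
The image of $\Phi_T$ is disjoint from $U$, because $t$ is continuous and less
than $T$ on the open set $U$. Moreover,
\begin{equation}\label{opp}
\Phi_T(x)=\Phi_T(y),\ x\ne y\quad\Longrightarrow\quad\nu(x)=-\nu(y).
\end{equation}
Otherwise a short curve leaving the common point with velocity $-\nu(x)-\nu(y)$
would lift to $[0,T)\times\Si$ near both $(T,x)$ and $(T,y)$, although $\Phi$ is
injective there.

Suppose that $\Phi_T(\Si)$ does not meet $S$. Then it lies in $\Int V$. It is an
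immersed MOTS with $L\phi=0$, so Lemma~\ref{fol} continues it by an immersion
$\Psi$ with $\theta(s)\le0$. For small $s>0$, attach $[0,s]\times\Si$ to the end
of $[0,T]\times\Si$. Give the resulting manifold $W_s$ the smooth structure for
which $F=\Phi\cup\Psi$ is an immersion. By Lemma~\ref{smooth}(a), $\theta(s)=0$
for all small $s$.

If $\Phi_T(x)=\Phi_T(y)$ with $x\ne y$, then by \eqref{opp} the curve
$s\mapsto\Psi(s,x)$ starts in the direction $-\nu(y)$. It therefore lies in $U$
for small $s>0$, which is excluded by Lemma~\ref{smooth}(b). So $\Phi$ embeds
$[0,T]\times\Si$, and $F$ embeds $W_s$ for small $s$.

By Lemma~\ref{concave}(i), we can reparametrize $\Psi$ as a rigid collar starting
at $t=T$, whose lapse agrees with that of $\Phi$ at one point of $\Si_T$. The
lapses then agree on all of $\Si_T$, as both satisfy $\nabla\log\phi=X$. Hence
$\Psi$ continues the same solutions of \eqref{ode}, and the two collars join
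smoothly. This contradicts the choice of $T$.

Thus $\Phi_T(\Si)$ meets $S$. At a point of contact the two hypersurfaces have
the same normal, and the sheet of $\Phi_T(\Si)$ lies on the inner side of $S$.
This sheet has $\theta=0$, while $\theta\ge0$ on $S$. By the strong maximum
principle (cf.\ \cite[Proposition 2.4]{AM}) they coincide near that point. Since
$\Si$ is connected, $\Phi_T(\Si)\subset S$, and $\Phi_T$ is injective by
\eqref{opp}. So $\Phi$ embeds $[0,T]\times\Si$ as an open and closed subset of
$V$, that is, onto $V$.

In both cases $V$ is a rigid collar satisfying the DEC, which gives \eqref{form}
and \eqref{dec}.

\smallskip
{\it Step 4: the converse.}
We saw in Section~2 that \eqref{form} and \eqref{dec} imply the DEC and $\chi=0$.
Let $\Si'$ be an enclosing surface. The maximum of $t$ on the domain bounded by
$\Si\cup\Si'$ is attained on $\Si'$. At such a point $\Si'$ touches a slice from
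the inside, with the same normal, so $\theta\ge0$ there.
\end{proof}

In \cite{G18} positive scalar curvature is deduced for outermost MOTSs, for which
homologous MOTSs on the outside are also excluded. Theorem~\ref{main} gives the
same conclusion for weakly outermost MOTSs with complete exterior, with the data
\eqref{form} as the only exceptions. In particular:

\begin{cor}
Let $\Si$ be a weakly outermost MOTS with a complete exterior $(V^n,h,K)$,
$n\ge3$, which satisfies the DEC and has $\theta\ge0$ on $S$. Then $\Si$ admits a
metric of positive scalar curvature in each of the following cases:
\begin{enumerate}
\item[{\rm(i)}] $V$ is not diffeomorphic to the product of an interval and $\Si$;
\item[{\rm(ii)}] $\mu>|J|$ at some point of $V$;
\item[{\rm(iii)}] $\theta>0$ at some point of $S$;
\item[{\rm(iv)}] one of the ends of $V$ is asymptotically flat.
\end{enumerate}
\end{cor}

Case (iv) reduces to (iii) by cutting off the end along a large coordinate sphere.

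We turn to the extension of Theorem~\ref{egm}.

\begin{thm}\label{bands}
Let $(V^n,h,K)$, $n\ge3$, be a complete oriented exterior of $\Si$ satisfying the
DEC, with $\theta\le0$ on $\Si$, $\theta\ge0$ on $S$, and $\tau\ge0$ outside a
compact set. Suppose that some continuous map from $V$ to a closed enlargeable
manifold $N^{n-1}$ has nonzero degree on $\Si$. Then $\Si$ is a weakly outermost
MOTS, and the conclusions of Theorem~\ref{main} hold. If $N=\T^{n-1}$, the slices
are flat tori.
\end{thm}

The condition on $\tau$ is empty for compact $V$, and the hypotheses of
Theorem~\ref{egm} provide a map $V\to\Si\to\T^{n-1}$ as required here. The proof
in \cite{EGM} uses the existence of smooth MOTSs, which is the source of the
restriction $n\le7$. We avoid this by means of two lemmas.

In both lemmas $M$ has compact boundary $\p_-M\sqcup\p_+M$, and the normal points
into $M$ along $\p_-M$ and out of $M$ along $\p_+M$. The first lemma uses two
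familiar deformations; for the addition of a pure trace term to $K$, compare
\cite{LLU}.

\begin{lem}\label{strict}
Let $(M,h,K)$ be connected and complete and satisfy the DEC, with $\theta<0$ on
$\p_-M\ne\emptyset$, $\theta\ge0$ on $\p_+M$, and $\tau\ge0$ outside a compact
set. Then some compact domain $M_1\subset M$ containing $\p M$ carries data with
$\mu>|J|$, with $\theta<0$ on $\p_-M$, and with $\theta>0$ for the outward normal
on $\p M_1\setminus\p_-M$.
\end{lem}

\begin{proof}
Let $Q$ be the closure of $\{\tau<0\}$. Choose a compact connected smooth domain
$M_0$ which is a neighborhood of $Q\cup\p M$, with $M_0=M$ if $M$ is compact.
There is a smooth function $\rho\ge0$ on $M_0$ without critical points, which
vanishes exactly on $\p M_0\setminus\p M$ and has $\nu(\rho)<0$ on $\p_+M$. To
find it, attach a collar along $\p_-M$ and take a Morse function with the
required sign and boundary behavior. Then move its critical points into the
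collar by a diffeomorphism supported in the interior.

Let $\zeta=e^{-\Lambda/\rho}$ on $\{\rho>0\}$ and $\zeta=0$ elsewhere on $M$. For
large $\Lambda$,
\[
\frac{\Delta_h\zeta}{|D\zeta|}=\frac{\Lambda-2\rho}{\rho^2}\,|D\rho|
+\frac{\Delta_h\rho}{|D\rho|}\ge|K|+1\quad\text{on }\{\rho>0\}.
\]
The data $\tilde h=e^{-2\e\zeta}h$, $\tilde K=e^{-\e\zeta}K$ are complete, and
\begin{align*}
e^{-2\e\zeta}\tilde\mu&=\mu+(n-1)\e\Delta_h\zeta
-\tfrac12(n-1)(n-2)\e^2|D\zeta|^2,\\
e^{-\e\zeta}\tilde J&=J-(n-1)\e K(D\zeta,\cdot),\\
e^{-\e\zeta}\tilde\theta&=\theta-(n-1)\e\,\nu(\zeta),\qquad
e^{-\e\zeta}\tilde\tau=\tau .
\end{align*}
Hence
\[
e^{-2\e\zeta}\big(\tilde\mu-|\tilde J|_{\tilde h}\big)\ge
(n-1)\e|D\zeta|\big(1-\tfrac12(n-2)\e|D\zeta|\big).
\]
For small $\e>0$ the new data satisfy the DEC, strictly on $\{\rho>0\}\supset Q$,
and both boundary inequalities are strict. This proves the lemma if $M$ is
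compact.

Otherwise, drop the tildes. By completeness there is a smooth proper function
$r\ge0$ with $|Dr|\le1$ and $r=0$ on $M_0$. Let $\ell$ be a large regular value
of $r$. On $\{r<\ell\}$ put
\[
q=\frac{2}{\ell-r},\qquad \hat K=K+\frac{q}{n-1}\,h .
\]
The data $(h,\hat K)$ have $\hat\mu=\mu+q\tau+\frac{n}{2(n-1)}q^2$,
$\hat J=J-dq$ and $\hat\theta=\theta+q$. Since $|dq|\le q^2/2$,
\[
\hat\mu-|\hat J|\ge\mu-|J|+q\tau+\frac{q^2}{2(n-1)} .
\]
This is positive off $Q$. On $M_0$ we have $q=2/\ell$. So for large $\ell$ it is
also positive on $Q$, and the strict inequalities on $\p M$ persist. As
$\ell'\uparrow\ell$, the null expansion $\theta$ of $\{r=\ell'\}$ stays bounded
while $q\to\infty$. Take $M_1=\{r\le\ell'\}$ with $\ell'$ close to $\ell$.
\end{proof}

The second lemma uses the regularized Jang equation of Schoen and Yau \cite{SY}.
Forcing its solutions to become large near the boundary is the method by which
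MOTSs are constructed in \cite{AM,E}. As in Brendle and Wang \cite{BW}, we keep
the regularizing term rather than pass to a limit, so no singularities arise.

\begin{lem}\label{jang}
Let $(M,h,K)$ be compact and oriented, with $\mu>|J|$, $\theta<0$ on
$\p_-M\ne\emptyset$ and $\theta>0$ on $\p_+M\ne\emptyset$. Put
$\sigma=\min(\mu-|J|)$. For every $\ell_0>0$ there is a compact domain
$M'\subset M$, with $\p M'=\p_-M'\sqcup\p_+M'$ and $\p_-M'$ homologous to
$\p_-M$, such that $M'\times S^1$ has a metric of scalar curvature at least
$\sigma$ with
\[
\dist(\p_-M'\times S^1,\p_+M'\times S^1)\ge\ell_0 .
\]
\end{lem}

\begin{proof}
The product data $(M\times\R,h+dz^2,K)$ have the same $\mu$, $J$ and $\tau$. The
graph of a function $f$, with normal $\nu=w^{-1}(\p_z-Df)$, where
$w=(1+|Df|^2)^{1/2}$, has null expansion
\[
\Theta(f)=\big(h^{ij}-w^{-2}f^if^j\big)\big(K_{ij}-w^{-1}D_iD_jf\big).
\]

We first construct barriers. Embed $M$ in its double $\hat M$, and extend $h$
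and $K$ smoothly. Let $d$ be the signed distance from $\p_-M$, positive in $M$.
Choose small $a,\beta>0$ such that $\beta\max_M|\tau|\le\sigma/2$ and the level
sets of $d$ in the collar $\{|d|\le4a\}$ have $\theta\le-3\beta$ with respect to
$Dd$. For $-3a<s<a$ let
\[
\omega(s)=\Lambda\log\big((s+3a)(a-s)\big).
\]
With $w=(1+\omega'^2)^{1/2}$ we have
\[
\Theta(\omega\circ d)=-\frac{\omega'}{w}\Delta_hd-\frac{\omega''}{w^3}
+\tau-\frac{\omega'^2}{w^2}K(Dd,Dd).
\]
On $[-a/2,a)$ we have $-\omega'\ge\frac25\Lambda(a-s)^{-1}$ and
$|\omega''|\le2\Lambda(a-s)^{-2}$. So in this range $\Theta(\omega\circ d)$
converges uniformly, as $\Lambda\to\infty$, to the null expansion of the level
sets. Fix $\Lambda$ so that it is at most $-2\beta$ there. On
$\{-3a<d\le-a/2\}$ it is bounded. Subtract from $K$ a large nonnegative multiple
of $h$ supported in $\{-4a<d<0\}$. This leaves the data on $M$ unchanged and
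achieves
\begin{equation}\label{barrier}
\Theta(\omega\circ d)\le-2\beta\quad\text{on }\{-3a<d<a\}.
\end{equation}
The substitution $(K,f)\to(-K,-f)$ changes the sign of $\Theta$ and exchanges the
roles of $\p_-M$ and $\p_+M$. We make the corresponding construction in a
disjoint collar of $\p_+M$, with the same small $\beta$.

For every $\e>0$ the equation
\[
\Theta(f)=-\e f
\]
has a smooth solution on the closed manifold $\hat M$. This is the continuity
argument of \cite{SY}, which works in every dimension (see also \cite{AEM,E}).
Namely, replace $K$ by $sK$, $0\le s\le1$. The maximum principle, applied to $f$
and to $|Df|^2$, bounds $\e|f|$ and $\e|Df|$. Higher estimates follow from
uniform ellipticity, and the linearization is invertible because $\e>0$.

The function $f-\omega\circ d$ attains its minimum over $\{-3a<d<a\}$. At a
minimum point, \eqref{barrier} gives
$-\e f=\Theta(f)\le\Theta(\omega\circ d)\le-2\beta$. Hence
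$f\ge2\beta/\e+\omega(0)-\max\omega$ on $\p_-M$. The same reasoning applies at
$\p_+M$, so for small $\e$,
\[
f>\beta/\e\ \text{ on }\p_-M,\qquad f<-\beta/\e\ \text{ on }\p_+M .
\]
Choose $\ell<\ell'$ in $(\beta/2\e,\beta/\e)$ such that $\pm\ell$ and $\pm\ell'$
are regular values of $f$. Put
\[
M'=M\cap\{|f|\le\ell\},\qquad M''=M\cap\{|f|\le\ell'\},\qquad
\p_\mp M'=M\cap\{f=\pm\ell\}.
\]
Then $M''\subset\Int M$, and $\p_-M\cup\p_-M'$ bounds $M\cap\{f\ge\ell\}$.

Let $g=h+df^2$ be the metric of the graph. The vertical translates of the graph
foliate $M\times\R$. Their null expansion is the function $\theta=-\e f$, whose
normal derivative is $\e w^{-1}|Df|^2\ge0$. Also $|\tau\theta|\le\sigma/2$ over
$M''$. So \eqref{varY}, applied to this foliation, gives
\[
\tfrac12R_g+\dv_gY-|Y|_g^2\ge P-\tau\theta\ge\sigma/2\quad\text{on }M''.
\]
For $\varphi$ vanishing on $\p M''$ we have
$\int(\dv_gY-|Y|_g^2)\varphi^2\le\int|d\varphi|_g^2$. Hence the first Dirichlet
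eigenvalue of $-\Delta_g+\frac12R_g$ on each component of $M''$ is at least
$\sigma/2$. Let $\psi$ be a positive first eigenfunction on each component. The
metric $g+\psi^2dy^2$ on $M'\times S^1$ has scalar curvature
$R_g-2\psi^{-1}\Delta_g\psi\ge\sigma$. Since $|df|_g\le1$, the two parts of its
boundary are at distance at least $2\ell>\beta/\e$. This exceeds $\ell_0$ for
small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bands}]
Suppose that $\Si'$ is an outer trapped enclosing surface, and let $\Omega$ be
the domain bounded by $\Si\cup\Si'$. The given map to $N$ has nonzero degree on
$\Si'$. So it has nonzero degree on $\p_-M=\Si'\cap M$ for some component $M$ of
$\overline{V\setminus\Omega}$. Put $\p_+M=S\cap M$ and apply Lemma~\ref{strict}.
The set $\p M_1\setminus\p_-M$ is nonempty, since $\p_-M$ is not null homologous.
Lemma~\ref{jang}, applied to $M_1$, now gives manifolds $M'\times S^1$ of
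arbitrarily large width with a fixed positive lower bound on scalar curvature.
They map to the enlargeable manifold $N\times S^1$ with nonzero degree on
$\p_-M'\times S^1$. This contradicts Theorem~\ref{width}, so $\Si$ is weakly
outermost.

If $\theta<0$ somewhere on $\Si$, choose a nonempty open set $E\subset\Si$ with
$\theta<0$ on $\overline E$. Lemma~\ref{push} then gives an outer trapped
enclosing surface, which is impossible. So $\Si$ is a MOTS. It admits no metric
of positive scalar curvature, by Theorem~\ref{width} applied to long products
$[0,\ell]\times\Si$. Thus Theorem~\ref{main} applies. If $N=\T^{n-1}$, then
$b_1(\Si)\ge n-1$, and the Ricci flat slices are flat tori by Bochner's theorem.
\end{proof}

We close with two examples concerning the hypotheses. In both, $\gamma$ is a flat
metric on $\T^{n-1}$.

In Theorem~\ref{main} it is not enough for $\Si$ to be weakly outermost in a
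neighborhood. Let $r$ be a positive concave function on $[0,1)$ which is constant
near $0$ but not everywhere. The choices $\gamma_t=r(t)^2\gamma$ and
$\phi=(1-t)^{-1}$ in \eqref{form} give a complete exterior satisfying
\eqref{dec}. Now replace $K$ by $-K$. The DEC is preserved, and the slices have
$\theta=2(n-1)r'/(r\phi)$. They are MOTSs near $\Si$ and outer trapped farther
out.

In Theorem~\ref{bands} the sign condition on $\tau$ cannot be replaced by
$\tau\to0$ at infinity. On $[0,\infty)\times\T^{n-1}$ take $h=dx^2+\gamma$ and
$K=-(1+x)^{-1}h$. Then
\[
\mu=\frac{n(n-1)}{2(1+x)^2}>\frac{n-1}{(1+x)^2}=|J|,
\]
and every torus $\{x=\text{const}\}$ is outer trapped.

\begin{thebibliography}{99}

\bibitem{AGK} B.~Ammann, J.~Gl\"ockle and K.~Kr\"oncke, \emph{On pp-waves with
lightlike parallel spinors}, arXiv:2602.14821.

\bibitem{AEM} L.~Andersson, M.~Eichmair and J.~Metzger, \emph{Jang's equation and
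its applications to marginally trapped surfaces}, Contemp. Math. \textbf{554}
(2011), 13--45.

\bibitem{AMS} L.~Andersson, M.~Mars and W.~Simon, \emph{Stability of marginally
outer trapped surfaces and existence of marginally outer trapped tubes}, Adv.
Theor. Math. Phys. \textbf{12} (2008), 853--888.

\bibitem{AM} L.~Andersson and J.~Metzger, \emph{The area of horizons and the
trapped region}, Comm. Math. Phys. \textbf{290} (2009), 941--972.

\bibitem{BZ} Y.~Bi and J.~Zhu, \emph{Positive scalar curvature obstructions via
singular dimension descent}, arXiv:2606.20528.

\bibitem{BW} S.~Brendle and Y.~Wang, \emph{On the spacetime positive energy
theorem in arbitrary dimension}, arXiv:2604.18561.

\bibitem{Chow} T.-K.~A. Chow, \emph{Total mean curvature and rigidity for
complete spin initial data sets}, arXiv:2612.19023.

\bibitem{E} M.~Eichmair, \emph{The Plateau problem for marginally outer trapped
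surfaces}, J. Differential Geom. \textbf{83} (2009), 551--583.

\bibitem{EGM} M.~Eichmair, G.~J. Galloway and A.~Mendes, \emph{Initial data
rigidity results}, Comm. Math. Phys. \textbf{386} (2021), 253--268.

\bibitem{G08} G.~J. Galloway, \emph{Rigidity of marginally trapped surfaces and
the topology of black holes}, Comm. Anal. Geom. \textbf{16} (2008), 217--229.

\bibitem{G18} G.~J. Galloway, \emph{Rigidity of outermost MOTS: the initial data
version}, Gen. Relativity Gravitation \textbf{50} (2018), 32; arXiv:1712.02247.

\bibitem{GJ} G.~J. Galloway and H.~C. Jang, \emph{Some scalar curvature warped
product splitting theorems}, Proc. Amer. Math. Soc. \textbf{148} (2020),
2617--2629.

\bibitem{GS} G.~J. Galloway and R.~Schoen, \emph{A generalization of Hawking's
black hole topology theorem to higher dimensions}, Comm. Math. Phys. \textbf{266}
(2006), 571--576.

\bibitem{Gl1} J.~Gl\"ockle, \emph{Initial data rigidity via Dirac-Witten
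operators}, arXiv:2304.02331.

\bibitem{Gl2} J.~Gl\"ockle, \emph{Initial data rigidity implies spacetime
rigidity}, arXiv:2504.16095.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable mappings and their
singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{Gr} M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom.
Funct. Anal. \textbf{28} (2018), 645--726.

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{Positive scalar curvature and the
Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES \textbf{58}
(1983), 83--196.

\bibitem{KH} M.~Kriele and S.~A. Hayward, \emph{Outer trapped surfaces and their
apparent horizon}, J. Math. Phys. \textbf{38} (1997), 1593--1604.

\bibitem{LLU} D.~A. Lee, M.~Lesourd and R.~Unger, \emph{Noncompact fill-ins of
Bartnik data}, J. Geom. Anal. \textbf{34} (2024).

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem.
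II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.

\bibitem{Yau} S.-T. Yau, \emph{Some function-theoretic properties of complete
Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J.
\textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
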